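\documentclass{article}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\QED{\hfill $\blacksquare$\par\vskip 4pt}
\def\Proof{\noindent{\bf Proof.} }
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\K{{\mathcal K}}
\def\KK{{\mathbb K}}
\def\F{{\mathfrak F}}
\def\I{{\mathcal I}}
\def\d{{\mathrm d}}
\def\e{\varepsilon}
\def\pa{\partial}
\def\ov{\overline}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\osc{\mathop{\mathrm{osc}}}
\def\dist{\mathrm{dist}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the Bertola--Tovbis theorems\\[3pt] on focusing NLS condensates of minimal intensity}

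\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bertola and Tovbis minimized a Dirichlet energy over the poly-continua of the upper half-plane that join finitely many anchors to each other, or to the real axis, in a prescribed pattern. They showed that a minimizer exists, that every minimizer is the spectrum of a Boutroux quadratic differential, and that each such spectrum is the only minimizer for its own pattern. We give a short, self-contained proof of the three statements. The first two are obtained together: the potentials of a minimizing sequence subconverge, and the Hopf differential of the limit is rational. The third follows from an energy identity and the inequality $(a+\tau)^2\geq 4a\tau$. We need neither Hausdorff continuity of the energy, nor a bound on the size of the competing sets, nor a uniformization of their complements.
\end{abstract}

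\tableofcontents

\section{Introduction}

By a {\it continuum} we mean a connected compact set with more than one point; finite unions of continua are called {\it poly-continua}. Chebotarev asked which continuum through finitely many given points has the least logarithmic capacity. The answer, which goes back to Gr\"otzsch \cite{Grotzsch} and Lavrentiev \cite{Lav}, is a union of trajectories of a quadratic differential.

Bertola and Tovbis \cite{BT} posed and solved a problem of this kind in the half-plane $\HH=\{z=x+iy:\ y>0\}$. For a poly-continuum $\K\subset\ov\HH$, let $G_\K$ be the bounded continuous function on $\ov\HH$ that equals $y$ on $\K\cup\R$ and is harmonic in $\HH\setminus\K$. The quantity to be minimized is the {\bf Dirichlet energy}
\begin{equation}\label{energy}
\I(\K):=\frac1\pi D(G_\K),\qquad\text{where}\quad D(f):=\iint_\HH|\nabla f|^2\,\d x\,\d y
\end{equation}
and gradients are understood in the weak sense. The motivation comes from the focusing nonlinear Schr\"odinger (NLS) equation: the average intensity of the soliton condensate with spectral support $\K$ is proportional to $\I(\K)$, see \cite[Sections 1 and 2]{BT}. Our purpose is to give a simpler proof of the main results of that paper.

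\subsection{Statement of the results}

Fix a nonempty set of {\it anchors} $E=\{e_1,\dots,e_N\}\subset\HH$, and let $e_0:=0$ represent the real axis.

\begin{definition}
The {\rm connectivity matrix} $M(\K)$ of a poly-continuum $\K$, $E\subset\K\subset\ov\HH$, has entries indexed by $0\leq i,j\leq N$. The entry is $1$ if one component of $\K\cup\R$ contains both $e_i$ and $e_j$, and $0$ otherwise. A symmetric $0$--$1$ matrix $M$ of this size is {\rm admissible} if each of the rows $1,\dots,N$ has a $1$ off the diagonal. The class $\KK_{E,M}$ consists of all such $\K$ with $M(\K)\geq M$ entrywise.
\end{definition}

Every matrix that is admissible in \cite{BT} is admissible in this sense. Energy and connectivity depend only on $\K\cup\R$. So when we identify a minimizer, {\it equality of two poly-continua means equality of their parts in $\HH$}. The three theorems below are Theorems 1.2--1.4 of \cite{BT}.

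\paragraph{Existence.} The class $\KK_{E,M}$ is not empty, since each anchor can be joined to $\R$ by a segment. Its members are not uniformly bounded.

\begin{theorem}\label{thmA}
If $M$ is admissible, then $\I$ has a minimizer in $\KK_{E,M}$.
\end{theorem}

\paragraph{Shape of the minimizers.} Consider a nonconstant rational function
\begin{equation}\label{Q}
Q(z)=\frac{P(z)}{\prod_{j=1}^N(z-e_j)(z-\ov e_j)},\qquad Q(z)=1+O(z^{-2})\quad\text{as }z\to\infty,
\end{equation}
where $P$ is a real polynomial. We call $Q\,\d z^2$ a {\it Boutroux differential of quasi-momentum type} (BM) if $Q\geq0$ on $\R$ and all periods of $w\,\d z$ on the Riemann surface $\mathfrak R$ of $w^2=Q(z)$ are real.\footnote{In \cite{BT} the condition $Q\geq 0$ on $\R$ is implicit: it enters in Section 2.1 there, where $P$ is factored as $A(z)^2\prod(z-d_j)(z-\ov d_j)$. It strengthens Theorem \ref{thmB}, and Appendix \ref{app} shows that Theorem \ref{thmC} fails without it.} We then put
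\begin{equation}\label{VQ}
V_Q(z):=\left|\Im\int_0^z\sqrt{Q(\xi)}\,\d\xi\right|,\qquad \F_Q:=\ov{\{z\in\HH:\ V_Q(z)=0\}},
\end{equation}
and define $I_Q$ by the expansion $V_Q=y+I_Q\,\Im\frac1z+O(|z|^{-2})$ at infinity in $\HH$. Lemma \ref{lemQ} justifies these definitions. The set $\F_Q$ is called the (Zakharov--Shabat) {\it spectrum} of $Q$.

\begin{theorem}\label{thmB}
If $M$ is admissible, then every minimizer of $\I$ in $\KK_{E,M}$ is the spectrum $\F_Q$ of a BM, and the minimal energy is $I_Q$.
\end{theorem}

\paragraph{Uniqueness.} In the converse direction, a spectrum solves the problem defined by its own connectivity.

\begin{theorem}\label{thmC}
If $Q\,\d z^2$ is a BM and $E\subset\F_Q$, so that $M(\F_Q)$ is defined, then $\F_Q$ is the unique minimizer of $\I$ in $\KK_{E,M(\F_Q)}$.
\end{theorem}

\subsection{Earlier work and the method of proof}

The proof in \cite{BT} has four parts. A comparison theorem of Jenkins \cite{Jenkins} is extended to a wider class of reference sets, by mapping complements onto slit half-planes and estimating the areas of large rectangles. Hausdorff continuity of $\I$ is derived from distortion estimates for univalent functions. A minimizing sequence is confined to a rectangle by a surgery that uses the extended comparison theorem. Finally, $Q$ is found by a Schiffer variation of the equilibrium measure with Cauchy kernels, following \cite{MFR}. Bertola's later treatment of the Chebotarev problem in higher genus \cite{B} has the same general plan. We know of no other proof of Theorems \ref{thmA}--\ref{thmC}.

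We work with the potential $V_\K=y-G_\K$ in place of the set $\K$ or its equilibrium measure, and this removes most of the work.
\begin{itemize}
\item For Theorem \ref{thmC}, we estimate the Dirichlet integral of the {\it difference} of two potentials. This integral is finite, so no asymptotic area computation is needed. The comparison reduces to the one-variable inequality \eqref{amgm}.
\item For Theorems \ref{thmA} and \ref{thmB}, we vary a minimizing sequence {\it before} knowing that a minimizer exists. The limit of the potentials turns out to be some $V_Q$, whose zero set in $\HH$ is automatically bounded and regular. No limit of sets is taken, so the continuity theorem and the surgery are both unnecessary. We do not reprove those auxiliary results.
\end{itemize}

Several ideas are borrowed. Intercepting orthogonal trajectories is due to Jenkins \cite{Jenkins}, and Lemma \ref{lemInt} is the topological argument of \cite[Section 4.1]{BT}. Applying the Cauchy--Schwarz inequality along trajectories is the length--area principle (see \cite{Strebel}), and Dirichlet integrals of Green functions were used by Stahl \cite{Stahl} to compare capacities. Lemma \ref{lemOsc} is the classical Courant--Lebesgue argument \cite{Lebesgue,Courant}. That inner variations and Weyl's lemma make the Hopf differential holomorphic is standard for harmonic maps \cite{Schoen}. Wolf \cite{Wolf} and Gupta and Wolf \cite{GW} used Hopf differentials of harmonic maps to graphs to construct Jenkins--Strebel and half-plane differentials.

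The proofs quote only textbook facts: solvability of the Dirichlet problem when each boundary point lies on a continuum in the complement, the maximum principle and the Riesz decomposition \cite{Ransford}; truncation of Sobolev functions and their absolute continuity on almost all lines \cite{EG}; Weyl's lemma; and the Jordan curve theorem.

\section{Potentials of poly-continua and an energy identity}

\begin{lemma}\label{lemSub}
Continuous subharmonic functions on $\C$ belong to $H^1_{\rm loc}$. If a sequence of them converges locally uniformly, then it converges in $H^1_{\rm loc}$.
\end{lemma}
\Proof Let $u,v$ be smooth and subharmonic, $f=u-v$, and $0\leq\chi\in C_c^\infty(\C)$. Write $\|\cdot\|$ for the supremum norm on the support of $\chi$. Since $\iint\chi|\Delta f|\leq\iint\chi\Delta(u+v)=\iint(u+v)\Delta\chi$, we have
\[
\iint\chi|\nabla f|^2=\frac12\iint f^2\Delta\chi-\iint\chi f\Delta f\leq C_\chi\,\|u-v\|\,\big(\|u\|+\|v\|\big).
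\]
Hence the mollifications of a continuous subharmonic function are Cauchy in $H^1_{\rm loc}$, which proves the first claim. The bound on $\iint\chi|\nabla f|^2$ then extends to continuous subharmonic $u,v$, which proves the second. \QED

Let $\K\subset\ov\HH$ be a poly-continuum, and let a star denote the reflection of a set in $\R$. The odd extension of $G_\K$ is bounded and harmonic near infinity. Thus $G_\K=O(|z|^{-1})$ and $\nabla G_\K=O(|z|^{-2})$, and the maximum principle gives $0\leq G_\K\leq y$. Define the {\it potential} of $\K$ by
\[
V_\K:=y-G_\K\ \text{ on }\ov\HH,\qquad V_\K(\ov z)=V_\K(z).
\]
It is continuous and nonnegative, vanishes on $\K\cup\K^*\cup\R$, and is harmonic elsewhere. It is therefore subharmonic on $\C$, and $\I(\K)<\infty$ by Lemma \ref{lemSub}. The positive measure $\Delta V_\K$ is locally finite on $\C$. Its restriction to $\HH$, denoted $\mu_\K$, is carried by $\K$ and so is finite.

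\begin{proposition}\label{propId}
Let $W\in C(\C)\cap H^1_{\rm loc}$ vanish on $\R$. Suppose that $D(y-W)<\infty$ and that $y-W\to0$ at infinity in $\HH$. Then
\begin{equation}\label{id}
D(y-W)=\pi\I(\K)+D(W-V_\K)-2\int W\,\d\mu_\K .
\end{equation}
In particular, $D(y-W)\geq\pi\I(\K)$ if $W$ vanishes on $\K$. Moreover, at infinity in $\HH$,
\begin{equation}\label{exp}
V_\K(z)=y+\I(\K)\,\Im\frac1z+O(|z|^{-2}).
\end{equation}
\end{proposition}
\Proof Since $-\Delta G_\K=\mu_\K$ in $\HH$, the formula
\begin{equation}\label{parts}
\iint_\HH\nabla G_\K\cdot\nabla f=\int f\,\d\mu_\K
\end{equation}
holds for $f\in C_c^\infty(\HH)$, and by mollification for continuous $f\in H^1$ with compact support in $\HH$. It extends to all $f\in C(\ov\HH)$ with $D(f)<\infty$ that vanish on $\R$ and at infinity. Indeed, the truncations ${\rm sgn}(f)(|f|-\e)^+$ have compact support in $\HH$, and they tend to $f$ uniformly and in Dirichlet norm as $\e\to0$.

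Take $f=W-V_\K$, which equals $W$ on $\K$. Expanding $D(y-W)=D(G_\K-f)$ gives \eqref{id}.

Next, $f=G_\K$ in \eqref{parts} gives $\int\Im\xi\,\d\mu_\K(\xi)=\pi\I(\K)$. The superharmonic function $G_\K$ vanishes on $\R\cup\{\infty\}$, so its Riesz decomposition has no harmonic part:
\[
G_\K(z)=\frac1{4\pi}\int\ln\Big(1+\frac{4y\,\Im\xi}{|z-\xi|^2}\Big)\d\mu_\K(\xi)=\frac{y}{\pi|z|^2}\int\Im\xi\,\d\mu_\K(\xi)+O(|z|^{-2}).
\]
This is \eqref{exp}. \QED

\section{Boutroux differentials and their spectra}

\begin{lemma}\label{lemQ}
Let $Q\,\d z^2$ be a BM.
\begin{enumerate}
\item[\rm(a)] $V_Q$ is well defined and continuous on $\C$, even in $y$, zero on $\R$, and harmonic where it is positive.
\item[\rm(b)] The set $Z:=\{V_Q=0\}$ is a finite graph with analytic edges that coincides with $\R$ near infinity. It has no cycles in $\C$, and its vertices of valence one are the poles of $Q$.
\item[\rm(c)] $\F_Q$ is a poly-continuum with potential $V_Q$ and energy $I_Q$. If $V_\K=V_Q$, then $\K=\F_Q$.
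\end{enumerate}
\end{lemma}
\Proof (a) Being nonconstant, $Q$ has a simple pole, so $\mathfrak R$ is connected. As the periods are real, $\Im(w\,\d z)=\d u$ for a function $u$ that is harmonic on $\mathfrak R$ away from $z=\infty$. Fix the additive constant so that $u(z,-w)=-u(z,w)$; then $u$ vanishes at the branch points. The function $u(z,w)+u(\ov z,\ov w)$ has zero differential and is odd in $w$, so it is zero. For real $z$ the value $w$ is real, and hence $u=0$ over $\R$. Thus $V_Q=|u|$, and (a) follows.

(b) Let $Q$ have order $k\geq-1$ at $z_0\in Z$. Then $\int_{z_0}^z\sqrt Q=\eta^{(k+2)/2}$ in a suitable local coordinate $\eta$, so near $z_0$ the set $Z$ consists of $k+2$ arcs meeting at equal angles. Near infinity, $V_Q=|\Im(z+I_Q/z+\cdots)|$, where the series has real coefficients. Hence $V_Q=|y|(1+O(|z|^{-2}))$ there, and by compactness $Z$ is a finite graph. By the maximum principle $V_Q$ would vanish inside a cycle, but $Z$ has no interior.

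(c) By (a) and (b), $\F_Q$ is a finite union of arcs and $y-V_Q$ solves the Dirichlet problem that defines $G_{\F_Q}$. So \eqref{exp} gives $\I(\F_Q)=I_Q$. If $V_\K=V_Q$, then $\K\subset Z$. By the minimum principle $V_Q$ is not harmonic near any point of $Z$, so also $Z\cap\HH\subset\K$. \QED

\paragraph{Orthogonal trajectories.} Away from the zeros and poles of $Q$ we have the {\it natural coordinates} $\zeta=s+it$: these are the local primitives of $\sqrt Q$ with $\Im\zeta=u$, so that $V_Q=|t|$. Let $\F^\circ$ be $\F_Q\cap\HH$ without the zeros and poles of $Q$. Parametrize each of its finitely many arcs by $s$, so that $\d s=|Q|^{1/2}|\d z|$.

For $p\in\F^\circ$, let $t\mapsto\gamma_p(t)$ be the curve $s={\rm const}$ with $\gamma_p(0)=p$, continued together with $\zeta$ as far as possible in both directions. Then
\begin{equation}\label{Vt}
V_Q(\gamma_p(t))=|t| .
\end{equation}
So $\gamma_p$ meets $Z$ only at $p$ and stays in $\HH$, and its two halves are ascending gradient lines of $V_Q$. Different halves are disjoint outside $Z$, because the descending gradient line through a noncritical point is unique.

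A half can end in finite time only at a critical point of $V_Q$ outside $Z$, that is, at a zero of $Q$: the poles lie in $Z$, and the speed $|Q|^{-1/2}$ is bounded near infinity. Only finitely many gradient lines end at these critical points. We remove the corresponding points $p$ from $\F^\circ$.

Now $(p,t)\mapsto\gamma_p(t)$ maps $\F^\circ\times\R$ injectively into $\HH$. The map is conformal in $s+it$, since it locally inverts a natural coordinate, and $\gamma_p(t)\to\infty$ as $t\to\pm\infty$ by \eqref{Vt}. Finally, $\Delta|t|=2\delta(t)$, and the Riesz measure of a continuous subharmonic function has no atoms. Therefore $\mu_{\F_Q}$ is carried by $\F^\circ$, where
\begin{equation}\label{mu}
\d\mu_{\F_Q}=2\,\d s .
\end{equation}

\section{Interception and the proof of Theorem \ref{thmC}}

Let $Q\,\d z^2$ be a BM with $E\subset\F_Q$, and let $\K\in\KK_{E,M(\F_Q)}$.

\begin{lemma}\label{lemInt}
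The set $\K$ meets $\gamma_p$ for every $p\in\F^\circ$.
\end{lemma}
\Proof The Jordan curve $\gamma_p\cup\{\infty\}$ meets $Z$ only at $p$, where it crosses $Z$. Leave $p$ along $Z$ in each of the two directions, never turning back, until a point of $E\cup\R$ is reached. By Lemma \ref{lemQ}(b) both walks reach such a point, and neither returns to $p$. The two points reached thus lie on opposite sides of the curve. They belong to one component of $\F_Q\cup\R$, hence to one component of $\K\cup\R$. That component must meet $\gamma_p$, and $\gamma_p\subset\HH$. \QED

\paragraph{Proof of Theorem \ref{thmC}.} Put $f=V_\K-V_Q$ and $f_p(t)=f(\gamma_p(t))$. For almost every $p$ the function $f_p$ is locally absolutely continuous. Apply \eqref{id} to the set $\F_Q$ with $W=V_\K$. By \eqref{mu} and the conformal invariance of the Dirichlet integral,
\begin{equation}\label{comp}
\pi\big(\I(\K)-\I(\F_Q)\big)=D(f)-4\int_{\F^\circ}V_\K\,\d s\ \geq\ \int_{\F^\circ}\Big[\int_\R f_p'(t)^2\,\d t-4V_\K(p)\Big]\d s .
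\end{equation}
Let $a=V_\K(p)=f_p(0)$. If $a=0$, the bracket is nonnegative.

If $a>0$, then $p\notin\K$, so Lemma \ref{lemInt} gives $\gamma_p(\tau)\in\K$ for some $\tau\neq0$, say $\tau>0$. By \eqref{Vt}, $f_p(\tau)=-\tau$, and the Cauchy--Schwarz inequality yields
\begin{equation}\label{amgm}
\int_0^\tau f_p'(t)^2\,\d t\ \geq\ \frac{(a+\tau)^2}{\tau}\ \geq\ 4a .
\end{equation}
On the other half-line $f_p$ is not constant, since it starts at $a$ and tends to $0$. So in this case the bracket is strictly positive.

Hence $\I(\K)\geq\I(\F_Q)$, and equality forces $V_\K=0$ almost everywhere on $\F^\circ$. The identity in \eqref{comp} then reads $D(f)=0$. So $V_\K=V_Q$, and $\K=\F_Q$ by Lemma \ref{lemQ}(c). \QED

\section{Limits of minimizing sequences}\label{secLim}

Fix an admissible $M$, let $m$ be the infimum of $\I$ on $\KK_{E,M}$, and choose $\delta$ with $0<2\delta<\min_{0\leq i<j\leq N}|e_i-e_j|$. Call $\K\in\KK_{E,M}$ {\it reduced} if every bounded component of $\K\cup\R$ contains an anchor. By admissibility such a component contains two anchors, so its diameter exceeds $2\delta$.

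Any $\K\in\KK_{E,M}$ becomes a reduced set $\K'\in\KK_{E,M}$ when the bounded components of $\K\cup\R$ without anchors are deleted. Applying \eqref{id} to $\K'$ with $W=V_\K$ gives
\begin{equation}\label{red}
\pi\I(\K)=\pi\I(\K')+D(V_\K-V_{\K'}).
\end{equation}

\begin{lemma}\label{lemOsc}
If $\K$ is reduced and $B_\rho\subset\C$ is a closed disk of radius $\rho<\delta$, then
\[
\Big(\osc_{B_\rho}V_\K\Big)^2\ln\frac\delta\rho\ \leq\ 4\pi^2\big(\delta^2+2\I(\K)\big).
\]
\end{lemma}
\Proof Let $B_r$ be the concentric disk of radius $r\in(\rho,\delta)$. The maximum of the subharmonic function $V_\K$ on $B_r$ is attained on $\pa B_r$. So is the minimum. Indeed, either $V_\K$ is harmonic in $B_r$, or $B_r$ meets a component of $\K\cup\K^*\cup\R$. That component is too large to fit in $B_r$, so in the second case $V_\K$ has a zero on $\pa B_r$. Thus, for almost every $r$,
\[
\Big(\osc_{B_\rho}V_\K\Big)^2\leq\Big(\int_{\pa B_r}|\nabla V_\K|\,|\d z|\Big)^2\leq2\pi r\int_{\pa B_r}|\nabla V_\K|^2\,|\d z| .
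\]
Divide by $r$, integrate over $(\rho,\delta)$, and use $\iint_{B_\delta}|\nabla V_\K|^2\leq2\pi\delta^2+4D(G_\K)$. \QED

Let $\K_n$ be any sequence of reduced sets with $\I(\K_n)\to m$; such sequences exist by \eqref{red}. The potentials $V_n:=V_{\K_n}$ vanish at $0$ and are uniformly equicontinuous by Lemma \ref{lemOsc}. By the Arzel\`a--Ascoli theorem and Lemma \ref{lemSub}, after passing to a subsequence,
\begin{equation}\label{conv}
V_n\to V\quad\text{locally uniformly and in }H^1_{\rm loc}(\C),\qquad\text{and hence}\quad D(y-V)\leq\pi m .
\end{equation}
The limit $V$ is nonnegative, subharmonic, even in $y$, and zero on $E\cup\R$. It is harmonic where it is positive, because near such a point the $V_n$ are eventually positive and so harmonic.

\section{Inner variations and the Hopf differential}

\begin{proposition}\label{propHopf}
The limit $V$ in \eqref{conv} equals $V_Q$ for a BM $Q\,\d z^2$.
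\end{proposition}
\Proof Define
\[
Q:=(2i\,\pa_zV)^2=(V_y+iV_x)^2\in L^1_{\rm loc}(\C).
\]
Since $V$ is even in $y$, we have $Q(\ov z)=\ov{Q(z)}$.

\smallskip\noindent{\it Step 1: $Q$ is holomorphic outside $E\cup E^*$.} Let $h\in C_c^\infty(\C\setminus(E\cup E^*))$ satisfy $h(\ov z)=\ov{h(z)}$, and let $B^+$ be the upper half of a disk centered at $0$ that contains its support. For small real $\e$, the map $\phi(z)=z+\e h(z)$ is a diffeomorphism of $\C$ that preserves $\HH$ and fixes the anchors. So $\phi(\K_n)\in\KK_{E,M}$, and $W_n:=V_n\circ\phi^{-1}$ vanishes on this set. By Proposition \ref{propId},
\[
\pi m\leq\pi\I(\phi(\K_n))\leq D(y-W_n)=\pi\I(\K_n)+\iint_{B^+}\big(|\nabla W_n|^2-|\nabla V_n|^2\big).
\]
Here the cross term $-2\iint_{B^+}\pa_y(W_n-V_n)$ is zero because $W_n=V_n$ on $\pa B^+$. Let $n\to\infty$, using \eqref{conv}, and change variables. With $\phi'$ the Jacobian matrix and $h=\alpha+i\beta$, we get
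\begin{align*}
0&\leq\iint_{B^+}\Big(\big|(\phi')^{-T}\nabla V\big|^2\det\phi'-|\nabla V|^2\Big)\\
&=\e\iint_{B^+}\Big((V_y^2-V_x^2)(\alpha_x-\beta_y)-2V_xV_y(\alpha_y+\beta_x)\Big)+O(\e^2)\\
&=2\e\,\Re\iint_\HH Q\,\pa_{\ov z}h+O(\e^2)\ =\ \e\iint_\C Q\,\pa_{\ov z}h+O(\e^2).
\end{align*}
Since $\e$ may have either sign, $\iint_\C Q\,\pa_{\ov z}h=0$. Every test function on $\C\setminus(E\cup E^*)$ has the form $h_1+ih_2$ with $h_1,h_2$ symmetric as above. So $\pa_{\ov z}Q=0$ there in the sense of distributions, and Weyl's lemma applies.

\smallskip\noindent{\it Step 2: $Q$ has the form \eqref{Q}.} As $Q$ is locally integrable, its singularities at $E\cup E^*$ are at most simple poles. The function $g:=|\nabla(|y|-V)|$ lies in $L^2(\C)$, and $|Q-1|\leq2g+g^2$. For large $|z|$, average over the disk $B$ with center $z$ and radius $|z|/2$:
\[
|Q(z)-1|\leq C\Big(\frac{\|g\|_{L^2(B)}}{|z|}+\frac{\|g\|^2_{L^2(B)}}{|z|^2}\Big)=o(|z|^{-1}).
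\]
So $Q$ is rational and $Q=1+O(z^{-2})$. Its numerator is real by symmetry.

\smallskip\noindent{\it Step 3: the periods are real and $V=V_Q$.} Near a point where $Q\neq0,\infty$, use any primitive $\zeta=s+it$ of $\sqrt Q$ as a coordinate. On a small coordinate square the definition of $Q$ reads $(V_t+iV_s)^2=1$, that is, $V_s=0$ and $V_t=\pm1$ almost everywhere. Thus $V$ depends only on $t$, and it is convex because it is subharmonic. So it has at most one corner, and it vanishes at a corner because it is harmonic where positive. As $V\geq0$, with or without a corner we obtain $V=|t-c|$ for a unique real constant $c$.

In other words, each local branch of $\Im(\sqrt Q\,\d z)$ has exactly one primitive $u$ with $|u|=V$. By uniqueness, these primitives glue to a single-valued function on $\mathfrak R$ minus finitely many points. Hence all periods of $w\,\d z$ are real. Since $u$ vanishes over $\R$, the root $\sqrt Q$ is real there, and $V$ is given by \eqref{VQ}. Finally $Q\not\equiv1$, because $V(e_1)=0$. \QED

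\subsection{Proof of Theorems \ref{thmA} and \ref{thmB}}

Let $\K_n$ and $V=V_Q$ be as above. Then $E\subset\F_Q$, and $\I(\F_Q)\leq m$ by Lemma \ref{lemQ}(c) and \eqref{conv}. For Theorem \ref{thmA} it remains to show that $M(\F_Q)\geq M$.

Suppose that $M_{ij}=1$ while $e_i$ and $e_j$ lie in different components of $\F_Q\cup\R$. One of these two components, call it $T$, is a compact subset of $\HH$. Take $r>0$ smaller than the distance from $T$ to the rest of $\F_Q\cup\R$. Then $V>0$ on the compact set $\Sigma=\{z:\ \dist(z,T)=r\}$, so $V_n>0$ on $\Sigma$ for large $n$. But $V_n$ vanishes on a connected set containing $e_i$ and $e_j$, and such a set meets $\Sigma$. This contradiction proves Theorem \ref{thmA}.

Now let $\K$ be any minimizer. By \eqref{red}, the reduced set $\K'$ is also a minimizer and $V_{\K'}=V_\K$. Proposition \ref{propHopf}, applied to the constant sequence $\K_n=\K'$, gives $V_\K=V_Q$ for a BM. By Lemma \ref{lemQ}(c), $\K=\F_Q$ and $m=I_Q$. This proves Theorem \ref{thmB}. \QED

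\begin{remark}
{\rm In \cite{BT} the competitors are sometimes also required to have, in each component, two anchors or an anchor and a real point. This does not affect the theorems, because spectra satisfy the requirement. Indeed, by Lemma \ref{lemQ}(b) each component of $\F_Q$ is a tree with at most one real point, and its leaves in $\HH$ are anchors.}
\end{remark}

\appendix

\section{The sign of $Q$ on the real axis}\label{app}

This appendix is not used in the proofs. It shows that the condition $Q\geq0$ on $\R$ does not follow from the other conditions on a BM, and that Theorem \ref{thmC} needs it. Let $b=1+{\rm e}^{i\theta}$ with $\frac\pi2<\theta<\pi$, and consider
\[
Q(z)=\frac{z^2(z^2-1)}{(z^2-b)(z^2-\ov b)} .
\]
This function has the form \eqref{Q}, with its two poles in $\HH$ as anchors, and it is negative on $(0,1)$. Under $\xi=z^2$, the differential $\sqrt Q\,\d z$ is the pull-back of $\omega=\frac12\sqrt{(\xi-1)/((\xi-b)(\xi-\ov b))}\,\d\xi$. The periods of $\omega$ on its elliptic curve are generated by
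\[
2\int_1^b\omega=\pm\int_0^1{\rm e}^{3i\theta/2}\sqrt{\frac{r}{(1-r)(1-r{\rm e}^{2i\theta})}}\ \d r
\]
and its conjugate. The argument of the last integrand lies between $\theta+\frac\pi4$ and $\frac{3\theta}2$. So its imaginary part is positive for $\theta=\frac{2\pi}3$ and negative for $\theta=\frac{3\pi}4$, and for some intermediate $\theta$ all periods are real.

For this $\theta$, start the integral in \eqref{VQ} at the branch point $1$; a real translation moves that point to the origin. Then $V_Q$ is well defined and vanishes at the anchors. The proof of Lemma \ref{lemQ}(b) still applies, so $\F_Q$ is a poly-continuum with an admissible connectivity matrix. Exactly one of its arcs enters $\HH$ from the simple zero $z=1$, at the angle $\frac{2\pi}3$. The real zeros of a BM, however, have even order, so a single arc of its spectrum can leave a real point only at a right angle. By Theorem \ref{thmB}, the set $\F_Q$ of this example is not a minimizer in its own class.

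\end{document}
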